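\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\newcommand{\lp}{\lambda^{(p)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A short proof of the $p$-spectral theorems for $k$-partite and
$k$-chromatic hypergraphs\thanks{\textbf{AMS MSC:} 05C65; 05C35.}
\thanks{\textbf{Keywords:} \textit{uniform hypergraph; $p$-spectral radius;
Lagrangian; balanced partition.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Nikiforov and Yuan proved two exact results about the $p$-spectral radius
$\lp$ of uniform hypergraphs of given order:

(I) If $k\geq r\geq2$ and $p>1$, the balanced complete $k$-partite $r$-graph is
the only $k$-partite $r$-graph with maximum $\lp$.

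(II) If $k\geq2$ and $p\geq1$, the balanced complete $k$-chromatic $3$-graph is
the only $k$-chromatic $3$-graph with maximum $\lp$.

We derive both from one short, self-contained argument. It applies whenever the
edges are allowed at most $d$ vertices in each class, and so it also gives the
extension of (II) to all $r\geq3$, recently obtained by Liu and Luo.
\end{abstract}

\section{Introduction}

This note gives a simple common proof of the two main theorems of Kang,
Nikiforov and Yuan \cite{KNY} on $k$-partite and $k$-chromatic hypergraphs.

We begin with the parameter in question. Let $r\geq2$, let $G$ be an $r$-graph
with vertex set $[n]=\{1,\ldots,n\}$, and let $p\geq1$. The \emph{polynomial
form} and the \emph{$p$-spectral radius} of $G$ are
\[
P_G(\bx):=r!\sum_{e\in E(G)}\prod_{u\in e}x_u
\qquad\text{and}\qquad
\lp(G):=\max_{|\bx|_p=1}P_G(\bx),
\]
where $|\bx|_p$ is the $\ell^p$-norm of $\bx\in\mathbb{R}^n$. The cases $p=1$
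and $p=r$ give the Lagrangian and the spectral radius. The general notion is due
to Keevash, Lenz and Mubayi \cite{KLM}, and its theory is developed in
\cite{Nik}.\medskip

Now split the vertices of $G$ into $k$ classes, some of which may be empty. If
this can be done so that no edge meets a class twice, $G$ is
\emph{$k$-partite}; if it can be done so that no edge lies inside a class, $G$
is \emph{$k$-chromatic}. A partition is \emph{balanced} if its class sizes
differ by at most one. Taking a balanced partition of $[n]$ and all edges
permitted by the first, respectively the second, rule, we obtain the $r$-graphs
$T_k^r(n)$ and $Q_k^r(n)$. We do not distinguish isomorphic graphs.\medskip

For $2$-graphs the two rules agree. The largest Lagrangian of a $k$-partite
graph is then given by the theorem of Motzkin and Straus \cite{MS}, and Feng, Li
and Zhang \cite{FLZ} proved that the Tur\'an graph maximizes $\lambda^{(2)}$.
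For $k$-chromatic $3$-graphs, Mubayi and Talbot \cite{MT} proved that
$Q_k^3(n)$ maximizes the Lagrangian. The results for general $p$ are the
following two, the first of which is \cite[Theorem~2]{KNY}.

\begin{theorem}\label{thP}
Suppose that $k\geq r\geq2$ and $p>1$. Every $k$-partite $r$-graph
$G\neq T_k^r(n)$ of order $n$ satisfies
\[
\lp(G)<\lp(T_k^r(n)).
\]
\end{theorem}

The second is \cite[Theorem~4]{KNY} when $r=3$. For $r\geq4$ it was conjectured
in \cite{KNY} and proved by Liu and Luo \cite{LL}.

\begin{theorem}\label{thC}
Suppose that $k\geq2$, $r\geq3$ and $p\geq1$. Every $k$-chromatic $r$-graph
$G\neq Q_k^r(n)$ of order $n$ satisfies
\[
\lp(G)<\lp(Q_k^r(n)).
\]
\end{theorem}

In \cite{KNY} the two results have separate proofs. Each equalizes the largest
and the smallest class, distinguishes the parity of their total size, and in the
odd case branches again, at $p=9/8$ and at $p=2$ respectively. Liu and Luo first
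show that the class sizes of an extremal $k$-chromatic graph differ by at most
$\lceil1/(p-1)\rceil$, which settles $p\geq2$. They reach $1<p<2$ by a smoothing
argument based on majorization and Schur concavity, and $p=1$ by a further
argument. Both papers also contain explicit upper bounds on $\lp$, which we do
not consider here.\medskip

Our proof treats Theorems \ref{thP} and \ref{thC} together. Call an $r$-graph
\emph{$(k,d)$-colorable} if its vertices can be split into $k$ classes so that
every edge has at most $d$ vertices in each class; see \cite{BM} for other
spectral results on such colorings. Let $T_{k,d}^r(n)$ consist of all $r$-sets
that obey this rule for a balanced partition of $[n]$.

\begin{theorem}\label{thM}
Let $k\geq2$, $r\geq2$ and $d\geq1$. Suppose that $p>1$, or that $p=1$ and
$d\geq2$. Every $(k,d)$-colorable $r$-graph $G\neq T_{k,d}^r(n)$ of order $n$
satisfies
\[
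\lp(G)<\lp(T_{k,d}^r(n)).
\]
\end{theorem}

The case $p=d=1$ must be excluded, since uniqueness fails there
\cite[Theorem~1]{KNY}. We are not aware of an earlier proof for $1<d<r-1$.

The idea is as follows. Suppose that an extremal graph has classes $A$ and
$B\cup\{v\}$, where $v\notin B$ and $|A|<|B|$. Compare the sums of the
eigenvector entries over $A$ and over $B$, \emph{leaving $v$ out}. If $A$ has
the smaller sum, moving $v$ to $A$ increases the polynomial form. Otherwise we
exchange the two sums and then move $v$ to $A$. The new vector is at least as
good as the old one, but it is not constant on the class $A\cup\{v\}$, so
averaging improves it.

Both operations, moving one vertex and exchanging the sums of two classes, are
used by Liu and Luo \cite[Section~3]{LL}; inequality (\ref{coef}) and the
pairing of terms in (\ref{pair}) below appear there as well. They apply the
operations one at a time, exchanging over whole classes, and this leads to their
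bound $\lceil1/(p-1)\rceil$. The new point here is to perform the two together,
with the moved vertex omitted from the exchange. This gives a single balancing
step for all $p$, $r$ and $d$, and makes eigenequations, majorization and parity
cases unnecessary.

The rest of the note contains the proofs, which rely on none of the results
cited above.

\section{Proofs}

Fix $n$, and fix $k,r,d,p$ as in Theorem \ref{thM}. Given a vector $\bx$, the
\emph{weight} of a vertex set $S$ is $\prod_{u\in S}x_u$. An \emph{eigenvector}
of $G$ is a vector attaining the maximum in the definition of $\lp(G)$. Taking
absolute values, we may choose it nonnegative; in particular, adding edges
cannot decrease $\lp$.

For a partition $\pi$ of $[n]$ into $k$ classes, let $H_\pi$ be the $r$-graph of
all $r$-sets with at most $d$ vertices in each class, and write $P_\pi$ for its
polynomial form. Thus
\[
\Lambda:=\max_\pi\lp(H_\pi)
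\]
is the largest $p$-spectral radius of a $(k,d)$-colorable $r$-graph of order
$n$. If $\Lambda=0$, all these graphs are edgeless and there is nothing to
prove, so we assume that $\Lambda>0$.

Call a pair $(\pi,\bx)$ \emph{optimal} if $\bx$ is nonnegative and
\begin{equation}\label{opt}
|\bx|_p\leq1,\qquad P_\pi(\bx)\geq\Lambda.
\end{equation}
By homogeneity, $P_\pi(\bx)\leq\Lambda|\bx|_p^r$. Hence \emph{for an optimal
pair both inequalities in (\ref{opt}) are equalities}.

We need one lemma. Its first assertion is proved by the usual averaging
argument; compare \cite{KLM} and \cite[Lemma~10 and Proposition~13]{KNY}.

\begin{lemma}\label{le}
If $(\pi,\bx)$ is optimal, then $\bx$ is constant on each class of $\pi$, and
all its entries are positive.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ lie in the same class and $x_u>x_v$. Write
\[
P_\pi(\bx)=(x_u+x_v)L+x_ux_vM+N,
\]
where $L,M,N\geq0$ involve only the other entries. Replacing $x_u$ and $x_v$ by
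their mean adds $M(x_u-x_v)^2/4$ to $P_\pi$. It does not increase the norm, and
it decreases the norm if $p>1$. The new pair is optimal, so neither quantity can
have changed. Therefore $M=0$ and $p=1$, whence $d\geq2$.

Some edge $e$ of positive weight contains $u$, for otherwise setting $x_u=0$
would give an optimal pair of smaller norm. Since $M=0$, we have $v\notin e$.
Choose $w\in e\setminus\{u\}$, from the class of $u$ if possible, and replace
$w$ by $v$. The resulting set is an edge: either it has as many vertices in each
class as $e$, or the only count that rises goes from $1$ to $2\leq d$. This edge
contains $u$ and $v$, and its other vertices have positive entries. So $M>0$, a
contradiction.

Finally, suppose that $x_v=0$ for some $v$. Move $v$ into a class containing a
vertex with a positive entry. Only edges of weight zero appear or disappear, so
the new pair is optimal, contrary to the first assertion.
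\end{proof}

\subsection{Proof of Theorem \ref{thM}}

\begin{proof}
Let $G$ be a $(k,d)$-colorable $r$-graph of order $n$ with $\lp(G)=\Lambda$, and
let $\bx$ be a nonnegative eigenvector of $G$. Among the partitions $\pi$ with
$G\subseteq H_\pi$, choose one minimizing the sum of the squares of the class
sizes. The pair $(\pi,\bx)$ is optimal, so $\bx$ is positive and
$P_\pi(\bx)=\Lambda=P_G(\bx)$. Hence $G=H_\pi$, and it remains to show that
$\pi$ is balanced.

If it is not, it has classes $A$ and $B\cup\{v\}$ with $v\notin B$ and
\[
m:=|A|<|B|=:q.
\]
Let $\pi'$ be obtained by moving $v$ to $A$. This lowers the sum of squares, so
some edge of $H_\pi$ is missing from $H_{\pi'}$. Such an edge has $d+1$ vertices
in $A\cup\{v\}$; in particular, $m\geq d$.

Let $s$ and $t$ be the sums of the entries of $\bx$ over $A$ and over $B$. For
$\alpha,\beta>0$, let $\bx(\alpha,\beta)$ be the vector that equals $\alpha/m$
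on $A$, equals $\beta/q$ on $B$, and agrees with $\bx$ elsewhere, including at
$v$. By Lemma \ref{le},
\[
\bx=\bx(s,t)\qquad\text{and}\qquad x_v=t/q.
\]
Under $\bx(\alpha,\beta)$, the sets consisting of $i$ vertices of $A$ and $j$
vertices of $B$ have total weight $c_{ij}\alpha^i\beta^j$, where
$c_{ij}=\binom{m}{i}\binom{q}{j}m^{-i}q^{-j}$. As $d\leq m<q$, these
coefficients are positive for $0\leq i,j\leq d$, and
\begin{equation}\label{coef}
\frac{c_{ij}}{c_{ji}}=\prod_{h=i}^{j-1}\frac{1-h/q}{1-h/m}\geq1
\qquad(0\leq i<j\leq d).
\end{equation}

In passing from $H_\pi$ to $H_{\pi'}$, edges are kept, lost or gained. Apart
from the restriction on the other $k-2$ classes, these are described as follows:
\begin{itemize}
\item a kept edge has at most $d$ vertices in each of $A\cup\{v\}$ and
$B\cup\{v\}$;
\item a lost edge contains $v$, exactly $d$ vertices of $A$, and fewer than $d$
of $B$;
\item a gained edge contains $v$, exactly $d$ vertices of $B$, and fewer than
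$d$ of $A$.
\end{itemize}
The first rule is symmetric in $A$ and $B$, and the other two mirror each other.
So the total weights of the three groups under $\bx(\alpha,\beta)$ have the form
\begin{gather*}
F_0(\alpha,\beta)=\sum_{0\leq i,j\leq d}a_{ij}c_{ij}\alpha^i\beta^j,\\
F_-(\alpha,\beta)=\sum_{0\leq i<d}b_ic_{di}\alpha^d\beta^i,\qquad
F_+(\alpha,\beta)=\sum_{0\leq i<d}b_ic_{id}\alpha^i\beta^d.
\end{gather*}
Here $a_{ij}=a_{ji}\geq0$ and $b_i\geq0$ are the total weights of the possible
parts of such an edge outside $A\cup B$; they do not depend on $\alpha$ and
$\beta$. Some $b_i$ is positive, because an edge is lost and $\bx$ is positive.
At $\bx(\alpha,\beta)$ we have $P_\pi=r!(F_0+F_-)$ and $P_{\pi'}=r!(F_0+F_+)$.
\medskip

\emph{Suppose that $s<t$.} By (\ref{coef}), $c_{id}s^it^d>c_{di}s^dt^i$ for
every $i<d$. Thus $F_+(s,t)>F_-(s,t)$, and so
$P_{\pi'}(\bx)>P_\pi(\bx)=\Lambda$, which is impossible.\medskip

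\emph{Suppose that $s\geq t$.} Put $\by=\bx(t,s)$. Then
\[
|\bx|_p^p-|\by|_p^p=(s^p-t^p)(m^{1-p}-q^{1-p})\geq0,
\]
while (\ref{coef}) gives
\begin{align}
F_+(t,s)-F_-(s,t)&=\sum_{0\leq i<d}b_i(c_{id}-c_{di})s^dt^i\geq0,\nonumber\\
F_0(t,s)-F_0(s,t)&=\sum_{0\leq i<j\leq d}a_{ij}(c_{ij}-c_{ji})
(t^is^j-s^it^j)\geq0.\label{pair}
\end{align}
Hence $|\by|_p\leq1$ and $P_{\pi'}(\by)\geq P_\pi(\bx)=\Lambda$, so the pair
$(\pi',\by)$ is optimal. But on the class $A\cup\{v\}$ of $\pi'$ the vector
$\by$ takes the two different values $t/m$ and $t/q$, contrary to Lemma
\ref{le}.\medskip

Therefore $\pi$ is balanced and $G=T_{k,d}^r(n)$.
\end{proof}

\subsection{Proof of Theorems \ref{thP} and \ref{thC}}

\begin{proof}
The $(k,1)$-colorable $r$-graphs are the $k$-partite ones, and
$T_{k,1}^r(n)=T_k^r(n)$. So Theorem \ref{thP} is the case $d=1$ of Theorem
\ref{thM}. The $(k,r-1)$-colorable $r$-graphs are the $k$-chromatic ones, and
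$T_{k,r-1}^r(n)=Q_k^r(n)$. So Theorem \ref{thC} is the case $d=r-1\geq2$, in
which every $p\geq1$ is allowed.
\end{proof}

\end{document}
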